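\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sv}{\mathsf{u}}
\newcommand{\Bs}{B^{\sigma}_{2,1}}

\title{Finite-time blow-up of small classical solutions for gas dynamics in thermal nonequilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hyperbolic balance laws with a dissipative entropy and the Shizuta--Kawashima condition have global classical solutions for small data in the critical space $B^{1+d/2}_{2,1}(\R^d)$. Xu and Kawashima asked whether that condition can be weakened, pointing to gas dynamics in thermal nonequilibrium. We settle the question for this model: small data in the critical space always give global solutions if and only if $d=1$. For every $d\ge2$ we construct arbitrarily small, compactly supported data, smooth outside one point, whose solution blows up in finite time. The singularity is neither a shock nor an implosion. The state, the pressure gradient and the divergence of the velocity stay uniformly close to their equilibrium values, while the density gradient tends to infinity along one particle path. The construction also applies to the compressible Euler equations.
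\end{abstract}

\noindent\textbf{Keywords:} balance laws; Shizuta--Kawashima condition; thermal nonequilibrium; blow-up; critical Besov spaces

\noindent\textbf{AMS subject classification:} 35L60, 35B44, 35Q31, 76N10

\section{Introduction}
We study the Cauchy problem in $\R^d$ for a gas whose internal modes are out of equilibrium:
\begin{equation}\label{gas}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=0,\\
(\rho E)_t+\dv(\rho Eu+pu)=0,\\
(\rho q)_t+\dv(\rho q\otimes u)=\rho\,\mathcal R .
\end{array}\right.
\end{equation}
Here $\rho$, $u$, $p$ and $E$ are the density, velocity, pressure and specific total energy. The vector $q\in\R^m$ collects the internal variables, for instance vibrational energies, and $\mathcal R$ is their relaxation rate \cite{VK}. The source acts only on the last $m$ equations, so (\ref{gas}) is a partially dissipative system of balance laws.

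The general theory of such systems rests on two hypotheses. One is a dissipative entropy \cite{KY}. The other is the Shizuta--Kawashima ([SK]) condition \cite{SK}, which says that no plane wave of the linearized system escapes the damping. Under these hypotheses Hanouzet and Natalini \cite{HN} and Yong \cite{Y} obtained global classical solutions near equilibrium. Xu and Kawashima \cite{XK} reached the critical space
\[
\Bs(\R^d),\qquad \sigma=1+d/2 .
\]
See \cite{CD,Da,Sr} for later developments.

System (\ref{gas}) has a dissipative entropy but violates [SK], because relaxation damps neither entropy waves nor shear waves. In a remark following their global theorem, Xu and Kawashima name this model and ask whether [SK] can be weakened without losing global existence in critical spaces.

There were reasons to expect a positive answer. The undamped fields of (\ref{gas}) are linearly degenerate, and the acoustic fields, which produce shocks, are damped. This is the weak condition of Lou and Ruggeri \cite{LR,Ru}. For $d=1$, Zeng \cite{Z1} proved global existence for small data in Sobolev spaces. For $d=3$ she determined the Green function of the linearized system \cite{Z2}. Other results without [SK] were obtained in \cite{BZ,MN,QW}. The multi-dimensional theorem of Qu and Wang \cite{QW} allows one undamped family with suitable degeneracy, whereas (\ref{gas}) has $d$ undamped modes. To our knowledge the nonlinear problem for $d\geq2$ has remained open.

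We show that the answer is negative in every dimension $d\ge2$, however strong the relaxation is.

\subsection{Problem setting}
Let $S$ be the specific entropy and put $s=(S,q)\in\R^{1+m}$, where $m\ge0$. We describe the gas by its enthalpy $h(p,s)$. The specific volume is $v=1/\rho=h_p$, the temperature is $\Theta=h_S$, and $E=h-pv+|u|^2/2$. The rate has the usual form $\mathcal R=-\cL(p,s)h_q$. The functions $h$ and $\cL$ are smooth near a state $(\bar p,\bar s)$, and a bar denotes evaluation there. We assume:

\begin{itemize}
\item[(H1)] $v>0$, $\Theta>0$ and $\kappa:=-h_{pp}>0$. The matrices $h_{ss}$ and $\cL$ are symmetric positive definite, and $\bar h_q=0$.
\item[(H2)] The curve of equilibria $\{p=\bar p,\ h_q=0\}$ has at $\bar s$ a tangent vector $s_*$ with $\bar v_s\cdot s_*=1$.
\end{itemize}

Condition (H1) is thermodynamic stability. It makes $-\rho S$ an entropy for (\ref{gas}) in the sense of \cite{KY}. Condition (H2) says that the thermal expansion coefficient is not zero. Both hold for the standard models (Section \ref{sec:5}). The case $m=0$ is the compressible Euler system.

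With $V=(p,u,s)$ and $D_t=\partial_t+u\cdot\nabla$, classical solutions of (\ref{gas}) are the solutions of
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\kappa D_tp+v\dv u=v_s\cdot b,\\
D_tu+v\nabla p=0,\\
D_ts=b,
\end{array}\right.
\qquad b(p,s)=\Big(\frac{h_q\cdot\cL h_q}{\Theta},\ -\cL h_q\Big).
\end{equation}
The equilibrium is $\bar V=(\bar p,0,\bar s)$. At $\bar V$, plane waves with amplitude $(0,0,s_*)$, or $(0,w,0)$ with $w$ orthogonal to the wave vector, are undamped. Thus [SK] fails.

\subsection{Main results}
\begin{thm}\label{thm1}
Let $d\ge2$, $m\geq0$, and assume (H1)--(H2). For every $\varepsilon>0$ there are data $V_0$ such that $V_0-\bar V$ is compactly supported, is $C^\infty$ outside one point, and satisfies
\[
\|V_0-\bar V\|_{\Bs(\R^d)}\le\varepsilon ,
\]
and such that the classical solution $V$ of (\ref{sys}) has a finite maximal time of existence $T^*$. Moreover, there is a particle path $X(t)$ with the following properties.
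\begin{itemize}
\item[(i)] The state and the acoustic quantities remain small:
\[
\sup_{t<T^*}\big(\|V-\bar V\|_{L^\infty}+\|\nabla p\|_{L^\infty}+\|\dv u\|_{L^\infty}\big)\le\varepsilon .
\]
\item[(ii)] As $t\uparrow T^*$,
\[
|\nabla\rho(t,X(t))|\to\infty,\qquad \int_0^t\partial_du_d(\tau,X(\tau))\,d\tau\to-\infty .
\]
\item[(iii)] For every $\varrho>0$, $\nabla V$ is bounded on $\{t<T^*,\ |x-X(t)|\ge\varrho\}$.
\end{itemize}
\end{thm}

\begin{rem}
The data belong to the class in which the Cauchy problem is locally well posed by \cite{XK}. Hence no weakening of [SK] that admits (\ref{gas}) can preserve the global theorem of \cite{XK} when $d\ge2$.
\end{rem}

\begin{rem}
The singularities known for the compressible Euler equations are shocks \cite{Si,Ch,LS,BSV} and implosions \cite{MRRS}. The vorticity blow-up of \cite{CCSV} is driven by an implosion. In these solutions the acoustic quantities in (i) become unbounded. We know of no earlier unforced example in which they stay bounded.
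\end{rem}

\begin{rem}
At one point our data have only the critical regularity. We do not decide whether small data in $H^l$, $l>\sigma$, can blow up.
\end{rem}

For smooth data the proof rules out every a priori Lipschitz bound in terms of time and the critical norm.

\begin{cor}\label{cor1}
Under the assumptions of Theorem \ref{thm1}, for every $\varepsilon>0$ there are $T>0$ and smooth solutions $V^i$ on $[0,T]$ such that $V^i(0)-\bar V\in C_c^\infty$, $\|V^i(0)-\bar V\|_{\Bs}\le\varepsilon$ and $\|\nabla V^i\|_{L^\infty([0,T]\times\R^d)}\to\infty$.
\end{cor}

The restriction $d\ge2$ is sharp. The next statement is the critical version of Zeng's theorem \cite{Z1}. Its hypothesis $\bar h_{pq}\ne0$ means that sound waves are damped.

\begin{thm}\label{thm2}
Let $d=1$, $m\ge1$, and assume (H1) and $\bar h_{pq}\ne0$. If $\|V_0-\bar V\|_{B^{3/2}_{2,1}}$ is small enough, then the classical solution is global and
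\[
\sup_{t\ge0}\|V(t)-\bar V\|_{B^{3/2}_{2,1}}\le C\|V_0-\bar V\|_{B^{3/2}_{2,1}} .
\]
\end{thm}

\begin{rem}
The singularity comes from the Rayleigh--Taylor instability. We start from a slow flow that accelerates one particle for a long time, and we add entropy wave packets at that particle, one at a time and at ever higher frequency. Each packet is amplified and compresses the fluid a little more along the acceleration. This steepens the density gradient and so amplifies the next packet more strongly.

Several ideas come from work on incompressible fluids. Elgindi and Pasqualotto \cite{EP} used the same instability to obtain $C^{1,\alpha}$ blow-up for the Boussinesq system; that is the closest earlier result. See also \cite{E,CH}. Layers on widely separated scales, each acting on the smaller ones through its linear part, appear in \cite{BL,CMZ,CLM}. The amplitude equations for a packet are those of short-wave stability theory \cite{FV,LH}.

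Our argument needs neither a blow-up profile nor a force, because every term of the sequence is an exact solution. It rests on three facts. The admissible size of a packet depends only on the Lipschitz norm of the current solution (Proposition \ref{step}). In an axisymmetric class all packets act with the same sign (Lemma \ref{lem41}). Their amplification is exponential, while their cost in the $L^2$-based critical norm is only polynomial (Lemma \ref{lem42}).
\end{rem}

Section \ref{sec:2} collects preliminaries. Section \ref{sec:3} constructs the background flow and describes the effect of one packet. Theorem \ref{thm1} and Corollary \ref{cor1} are proved in Section \ref{sec:4}, and Section \ref{sec:5} gives applications. Theorem \ref{thm2} is proved in the Appendix.

\medskip
\noindent\textbf{Notations.} The letters $c,C$ denote positive constants that depend only on $d$ and the gas, unless stated otherwise. We write $f\approx g$ if $cg\le f\le Cg$. Points are $x=(x',x_d)$, and $e_d$ is the last basis vector. We fix an integer $l>\sigma$ and a radial function $\vartheta\in C_c^\infty(\{|x|<1\})$ equal to $1$ near $0$. A solution is \emph{smooth} on $[0,T]$ if $V-\bar V\in C([0,T];H^j)$ for all $j$.

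\section{Preliminaries}\label{sec:2}
\subsection{Functional spaces and local existence}
Let $(\Delta_j)_{j\ge-1}$ be a Littlewood--Paley decomposition \cite{BCD}. Then
\[
\|f\|_{B^{a}_{2,1}}=\sum_{j\ge-1}2^{ja}\|\Delta_jf\|_{L^2}.
\]
The space $\Bs$ is an algebra that contains $H^l$ and embeds in $C^1\cap W^{1,\infty}$. We use the following local theory.

\begin{prop}[{\cite[Theorem 1.4]{XK}}]\label{local}
Let $V_0-\bar V\in\Bs$, with $V_0$ taking values in a compact subset of the state space. Then (\ref{sys}) has a unique maximal solution with
\[
V-\bar V\in C([0,T^*);\Bs)\cap C^1([0,T^*);B^{\sigma-1}_{2,1}).
\]
If $T^*<\infty$ and $V$ stays in a compact subset of the state space, then $\int_0^{T^*}\|\nabla V\|_{L^\infty}dt=\infty$.
\end{prop}

We also use two classical facts about symmetric hyperbolic systems \cite{M}. Higher Sobolev regularity persists while the solution is Lipschitz, and $C^1$ solutions with bounded gradient are unique.

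Multiplying the last equation of (\ref{sys}) by $h_{ss}$ gives the symmetric form
\begin{equation}\label{sym}
A^0(V)V_t+\sum_{j=1}^dA^j(V)\partial_jV=H(V),\qquad A^0=\operatorname{diag}(\kappa,I_d,h_{ss}),
\end{equation}
with $H=(v_s\cdot b,0,h_{ss}b)$. For a vector $\dot V=(\dot p,\dot u,\dot s)$ put $z=\bar h_{qp}\dot p+\bar h_{qs}\dot s$. The differential of $b$ at $\bar V$ sends $\dot V$ to $(0,-\bar\cL z)$. Hence
\begin{equation}\label{diss}
\dot V\cdot DH(\bar V)\dot V=-z\cdot\bar\cL z\le0 .
\end{equation}
Let $\bar B=b_s(\bar p,\bar s)$. By (\ref{diss}) with $\dot p=0$, and by the definition of $s_*$,
\begin{equation}\label{Bbar}
\sup_{t\ge0}|e^{t\bar B}|\le C,\qquad \bar Bs_*=0 .
\end{equation}
On $\{0\}\times\R^m$ the matrix $\bar B$ acts as the invertible matrix $-\bar\cL\bar h_{qq}$. Since $\bar b_p$ lies in this subspace, there are vectors $s_1,s_2$ with
\begin{equation}\label{s12}
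\bar Bs_1=-\bar b_p,\qquad \bar Bs_2=s_1 .
\end{equation}

\subsection{Axisymmetric solutions}
Let $d\ge2$. We call $V$ \emph{axisymmetric} if it is invariant under the group $O(d-1)$ acting simultaneously on $x'$ and $u'$. For $d=2$ this is a reflection symmetry. By uniqueness, the property is preserved in time.

Let $X(t)$ be a particle path on the axis $x'=0$. By symmetry, at the point $(t,X(t))$ we have
\[
\nabla u=A(t)=\operatorname{diag}(\alpha,\dots,\alpha,-\beta),\qquad \nabla p=P(t)e_d,\qquad \nabla_{x'}s=0 .
\]
Along the path we put $G(t)=\partial_ds$ and $B(t)=b_s$, and we write $v(t)$, $v_s(t)$, $b_p(t)$ for the values of these functions. Set
\[
\mu=\exp\int_0^t\alpha,\qquad \lambda=\exp\int_0^t\beta,\qquad F=\operatorname{diag}(\mu,\dots,\mu,\lambda^{-1}).
\]
Thus $F'=AF$, and $\lambda$ is the factor by which the fluid has been compressed along the axis. Conservation of mass gives
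\begin{equation}\label{vol}
\mu^{d-1}=\lambda\,v(t)/v(0).
\end{equation}

Let $M(t,\tau)$ be the fundamental matrix of $B(t)$. Differentiating the last equation of (\ref{sys}) gives $G'=\beta G+BG+b_pP$. Therefore, for $\tau\le t$,
\begin{equation}\label{G}
M(t,\tau)G(\tau)=\lambda(\tau)\Big(M(t,0)G(0)+\int_0^\tau M(t,\tau')\frac{b_pP}{\lambda}(\tau')\,d\tau'\Big).
\end{equation}
We shall need the scalar functions
\[
Y_0(t)=v_s(t)\cdot M(t,0)s_*,\qquad \cK(t,\tau)=v_s(t)\cdot M(t,\tau)G(\tau).
\]

\section{Background flow and wave packets}\label{sec:3}
\subsection{A small flow with a long acceleration}
\begin{lem}\label{back}
Let $\cG>0$ and $\delta>0$. There are $T,g>0$ with
\[
gT^2=\cG,\qquad gT\le\delta,
\]
a smooth axisymmetric solution $V^0$ on $[0,T]$ with $V^0(0)-\bar V\in C_c^\infty$, and a particle path $X$ on the axis, such that
\begin{gather*}
\sup_{t\le T}\big(\|V^0-\bar V\|_{\Bs}+\|V^0-\bar V\|_{W^{1,\infty}}\big)\le\delta,\qquad g\le P\le2g,\\
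\int_0^T|(p,s)(t,X(t))-(\bar p,\bar s)|\,dt\le\delta,\qquad \int_0^T|\beta|\,dt\le\frac14 .
\end{gather*}
\end{lem}

\begin{proof}
\emph{Step 1: an incompressible flow.} Take a nonzero axisymmetric, divergence-free field $\sv_0\in C_c^\infty$. One example is $\nabla\partial_d\vartheta-e_d\Delta\vartheta$. The matrix $\int\sv_0\otimes\sv_0$ equals $\operatorname{diag}(m_1,\dots,m_1,m_d)$. We may assume $m_1\ne m_d$, after replacing $\sv_0$ by $(2\sv_0',\sv_{0,d})(x',2x_d)$ if necessary.

Let $(\sv,\pi)$ be the local smooth solution of
\[
D_\tau\sv+\bar v\nabla\pi=0,\qquad\dv\sv=0,\qquad \sv(0)=\sv_0,\qquad D_\tau=\partial_\tau+\sv\cdot\nabla .
\]
Both $\sv$ and $\pi$ are smooth in $\tau$ with values in every $H^j$. Expanding the Newtonian potential gives
\[
\pi(0,x_de_d)=c(m_d-m_1)|x_d|^{-d}+O(|x_d|^{-d-1})\qquad\text{as }|x_d|\to\infty .
\]
So $\pi(0,\cdot)$ is not constant on the axis and vanishes at both ends. Hence $\partial_d\pi(0,\cdot)>0$ at some point of the axis. Along the path starting there we have, for some $g_0,\tau_0>0$,
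\begin{equation}\label{inc}
g_0<\partial_d\pi<2g_0\ \text{ on }[0,\tau_0],\qquad\int_0^{\tau_0}|\nabla\sv|\,d\tau<\frac14 .
\end{equation}
The scaling $(\sv,\pi)(\tau/L,x/L)$ preserves (\ref{inc}) with $g_0/L$ and $L\tau_0$ in place of $g_0$ and $\tau_0$. We may therefore assume $g_0\tau_0^2=\cG$.

\emph{Step 2: the low Mach number limit} (compare \cite{KM}). In this step constants may depend on $\sv$. For small $a>0$ put $\tau=at$, $T=\tau_0/a$ and $g=a^2g_0$. Let $V^0$ be the solution with data
\[
\bar V+\big(a^2\vartheta(ax)\pi(0),\ a\sv_0,\ a^2\vartheta(ax)\pi(0)s_1\big).
\]
We compare it with
\[
V^a=\bar V+\big(a^2\pi,\ a\sv+a^3\sv_1,\ a^2\pi s_1+a^3(D_\tau\pi)s_2\big).
\]
By (\ref{s12}), $b=a^3(D_\tau\pi)s_1+O(a^4)$ on $V^a$. So $V^a$ satisfies the last two equations of (\ref{sys}) up to $O(a^4)$ in $H^l$. The residual of the first equation is
\[
a^3\big(\kappa_1D_\tau\pi+\bar v\dv\sv_1\big)+O(a^4),\qquad\kappa_1=\bar\kappa-\bar v_s\cdot s_1 .
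\]
Given $\eta>0$, choose
\[
\sv_1=-\kappa_1\bar v^{-1}\nabla\Delta^{-1}\big(1-\vartheta(RD)\big)D_\tau\pi ,
\]
where $\vartheta(RD)$ is the Fourier multiplier with symbol $\vartheta(R\xi)$. For $R$ large, the bracket in the residual has $H^l$ norm at most $\eta$ on $[0,\tau_0]$. The total residual is then at most $\eta a^3+C_\eta a^4$.

Let $\Psi=V^0-V^a$, so that $\|\Psi(0)\|_{H^l}=o(a^2)$. While $\|\Psi\|_{H^l}\le a$, both $V^0-\bar V$ and $V^a-\bar V$ are $O(a)$ in $H^l$, and their time derivatives are $O(a)$ in $L^\infty$. Also
\[
H(V^0)-H(V^a)=DH(\bar V)\Psi+O(a\|\Psi\|_{H^l})\quad\text{in }H^l,
\]
and the first term has the good sign by (\ref{diss}). The standard energy estimate for (\ref{sym}), in the norm equivalent to $H^l$ defined by $A^0(V^0)$, gives
\[
\frac{d}{dt}\|\Psi\|\le Ca\|\Psi\|+C(\eta a^3+C_\eta a^4).
\]
Here $C$ is independent of $\eta$ once $a$ is small. Since $aT=\tau_0$, the solution exists on $[0,T]$ and $\limsup_{a\to0}a^{-2}\sup_t\|\Psi\|\le C\eta$. As $\eta$ is arbitrary,
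\[
V^0=\bar V+(a^2\pi,a\sv,a^2\pi s_1)+o(a^2)\quad\text{in }C([0,T];H^l).
\]

It follows that the particle path of $V^0$, as a function of $\tau$, converges to the path in (\ref{inc}). Moreover $gT^2=\cG$, $gT=O(a)$, and $(p,s)-(\bar p,\bar s)=O(a^2)$ on an interval of length $O(1/a)$. All the assertions hold for $a$ small.
\end{proof}

\subsection{Adding one packet}
Fix a nonzero function $\varphi_*\in C_c^\infty((1,2))$ with $\varphi_*\geq0$. For $0<\theta\le1$ and $\zeta\in\R^d$ put $r=|\zeta'|$ and
\[
\varphi(\zeta)=\theta^{-1/2}\varphi_*(r)\varphi_*(\zeta_d/\theta),\qquad
\chi_\theta(y)=\int\varphi(\zeta)\sin(\zeta\cdot y)\,d\zeta .
\]
The function $\chi_\theta$ is axisymmetric and of Schwartz class. Its spectrum lies in $\{1\le|\zeta|\le3\}$, and
\begin{equation}\label{phi}
\|\chi_\theta\|_{L^2}\le C,\qquad\int\varphi\,d\zeta\le C,\qquad\partial_d\chi_\theta(0)=\int\zeta_d\varphi\,d\zeta=c_0\theta^{3/2},
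\end{equation}
where $c_0>0$ is a constant.

Let $V$ be a smooth axisymmetric solution on $[0,T]$, with a path $X$ on the axis. For $\zeta\in\operatorname{supp}\varphi$ let $(Y,\Omega,Z)(t,\zeta)$ solve the linear Volterra system
\begin{equation}\label{volt}
\begin{gathered}
Y(t)=Y_0(t)+\int_0^t\cK(t,\tau)Z(\tau)\,d\tau,\\
\Omega(t)=\int_0^t\frac{rP}{\lambda}\,Y\,d\tau,\qquad
Z=\frac{\lambda r\,\Omega}{r^2+\mu^2\lambda^2\zeta_d^2}.
\end{gathered}
\end{equation}
Define
\[
\hat w=Z\Big(\frac{\mu\lambda\zeta_d}{r^2}\zeta',\,-1\Big),\qquad
\hat\psi=M(t,0)s_*+\int_0^tM(t,\tau)G(\tau)Z(\tau)\,d\tau ,
\]
so that $Y=v_s(t)\cdot\hat\psi$. Let $\xi=F^{-1}\zeta$ be the wave vector carried by the flow.

\begin{lem}\label{modes}
We have $\xi\cdot\hat w=0$ and $\hat\psi_t+\hat w_dG=B\hat\psi$. The vector $\hat w_t+A\hat w+PYe_d$ is parallel to $\xi$.
\end{lem}
\begin{proof}
The first two identities follow from the definitions. All vectors in the last assertion lie in the plane spanned by $(\zeta'/r,0)$ and $e_d$. In that plane $\xi=(\xi_r,\xi_d)=(r/\mu,\lambda\zeta_d)$. Write $[f]=\xi_df_r-\xi_rf_d$. Then $[\hat w]=Z|\xi|^2/\xi_r=\lambda\Omega/\mu$. Using $\xi_r'=-\alpha\xi_r$ and $\xi_d'=\beta\xi_d$, we find
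\[
[\hat w_t+A\hat w]=[\hat w]_t+(\alpha-\beta)[\hat w]=\frac\lambda\mu\Omega_t=\xi_rPY=-[PYe_d].\qedhere
\]
\end{proof}

For $k\ge1$ the packet is
\begin{gather*}
\Phi(t,x)=k^{-1}(0,w,\psi)(t,y),\qquad y=kF(t)^{-1}(x-X(t)),\\
(w,\psi)(t,y)=\int(\hat w,\hat\psi)(t,\zeta)\,\varphi(\zeta)\sin(\zeta\cdot y)\,d\zeta .
\end{gather*}
It carries no pressure, and its velocity is divergence-free in $x$. Its contribution to the compression rate $\beta=-\partial_du_d$ at $X(t)$ is
\begin{equation}\label{Gam}
\Gamma(t)=\int\lambda(t)\,\zeta_d\,Z(t,\zeta)\,\varphi(\zeta)\,d\zeta ,
\end{equation}
which does not depend on $k$.

Fix a ball $\mathcal O$ centred at $\bar V$ such that the closed ball of twice its radius lies in the state space.

\begin{prop}\label{step}
Given $K,T,\delta_1>0$ and $\theta\in(0,1]$, there is $\nu_0=\nu_0(K,\theta,T,\delta_1)>0$, nonincreasing in $K$, with the following property. Let $V$ be as above, with values in $\mathcal O$ and $|\nabla V|\le K$. Let $0<\nu\le\nu_0$ and $\varrho>0$. Then for all sufficiently large $k$ (depending on all these data, including $V$), the solution $V^\sharp$ with
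\[
V^\sharp(0,x)=V(0,x)+\frac\nu k\,\vartheta\Big(\frac{x-X(0)}{\varrho}\Big)\chi_\theta\big(k(x-X(0))\big)\,(0,0,s_*)
\]
is smooth and axisymmetric on $[0,T]$. If $X^\sharp$ is its particle path from $X(0)$, then
\begin{itemize}
\item[(a)] $\|V^\sharp(0)-V(0)\|_{\Bs}\le C\nu$ and $G^\sharp(0)=G(0)+c_0\theta^{3/2}\nu s_*$;
\item[(b)] $|V^\sharp-V|+|X^\sharp-X|\to0$ uniformly as $k\to\infty$;
\item[(c)] $|\nabla(V^\sharp-V-\nu\Phi)|\le\delta_1\nu$ on $[0,T]\times\R^d$;
\item[(d)] $|\beta^\sharp-\beta-\nu\Gamma|+|P^\sharp-P|\le\delta_1\nu$ on $[0,T]$.
\end{itemize}
\end{prop}

\begin{proof}
The cut-off changes $k^{-1}\chi_\theta(k(x-X(0)))$ by $O(k^{-j})$ in every Sobolev norm, for every $j$. The uncut function has spectrum in $\{k\le|\xi|\le3k\}$ and $L^2$ norm $k^{-\sigma}\|\chi_\theta\|_{L^2}$. With (\ref{phi}) this gives (a).

Below, $N$ denotes constants that depend only on $K,T,\theta$ and are nondecreasing in $K$. The symbol $o(1)$ refers to $k\to\infty$ with everything else fixed. We assume $\nu\le1$ and use the norm
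\[
\|f\|_{(k)}=\sum_{j\le l}k^{\sigma-j}\|\nabla^jf\|_{L^2},
\]
which is the $H^l$ norm of $x\mapsto kf(x/k)$. It satisfies
\begin{equation}\label{sob}
k\|f\|_{L^\infty}+\|\nabla f\|_{L^\infty}\le C\|f\|_{(k)} .
\end{equation}
The coefficients of (\ref{volt}), as well as $F^{\pm1}$ and $M$, are bounded by $N$. Hence the $H^{l+d+2}$ norms of $w$ and $\psi$ are bounded by $N$. The higher derivatives of $V$ are not controlled by $K$, but they disappear in this scaling:
\begin{equation}\label{scal}
k^{1-j}\|\nabla^jV\|_{L^\infty}\le K+o(1),\qquad 1\le j\le l+1 .
\end{equation}

\emph{Step 1: the linearized equations.} Solve (\ref{sys}) for the time derivatives and write it as
\[
\mathcal N(V):=V_t+\sum_j\mathbb A^j(V)\partial_jV-\mathbb H(V)=0 .
\]
The linearization at $V$ acts on $\dot V=(\dot p,\dot u,\dot s)$ by
\[
\mathcal N'(V)\dot V=\begin{pmatrix}
D_t\dot p+(v/\kappa)\dv\dot u+\ell(t,x)\cdot\dot V\\
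D_t\dot u+\dot u\cdot\nabla u+v\nabla\dot p+(v_p\dot p+v_s\cdot\dot s)\nabla p\\
D_t\dot s+\dot u\cdot\nabla s-b_p\dot p-b_s\dot s
\end{pmatrix},
\]
where $\ell$ is smooth with bounded derivatives. Put $\tilde\nabla=F^{-1}\nabla_y$. For a profile $f(t,y)$ we have $\nabla_xf=k\tilde\nabla f$ and
\[
D_tf=f_t+k\big(u(t,x)-u(t,X)-A(t)(x-X)\big)\cdot\tilde\nabla f .
\]
The coefficient of $\tilde\nabla f$ is $O(|y|^2/k)$.

We add a corrector and set $\tilde\Phi=\Phi+k^{-2}(\pi_1,w_1,0)(t,y)$, where
\begin{align*}
v(t)\tilde\nabla\pi_1&=-\big(w_t+Aw+(v_s(t)\cdot\psi)Pe_d\big),\\
(v/\kappa)(t,X)\,\tilde\nabla\cdot w_1&=-\ell(t,X)\cdot(0,w,\psi).
\end{align*}
By Lemma \ref{modes} the right side of the first equation is a gradient. Since the spectra are compact and avoid the origin, both equations have Schwartz solutions, smooth in $t$.

Expand the coefficients of $\mathcal N'(V)\tilde\Phi$ at $x=X(t)$. The only term of order $k^0$ is $(v/\kappa)\tilde\nabla\cdot w$, which vanishes. The terms of order $k^{-1}$ vanish by the choice of $\pi_1,w_1$ and by the equation for $\hat\psi$. What remains is a finite sum of terms of the form $k^{-2}$ times a Schwartz profile in $y$ times a function of $x$ with bounded derivatives. Thus
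\[
\|\mathcal N'(V)\tilde\Phi\|_{(k)}=o(1),\qquad\|\tilde\Phi-\Phi\|_{(k)}=o(1).
\]

\emph{Step 2: the nonlinear residual.} Let $\tilde V=V+\nu\tilde\Phi$. The difference $\mathcal N(\tilde V)-\nu\mathcal N'(V)\tilde\Phi$ consists of
\[
\nu\sum_j\big(\mathbb A^j(\tilde V)-\mathbb A^j(V)\big)\partial_j\tilde\Phi
\]
and of terms that are quadratic in $\tilde\Phi$ without derivatives. The displayed term has size $\nu^2/k$ and the others have size $k^{-2}$. By (\ref{scal}),
\begin{equation}\label{res}
\|\mathcal N(\tilde V)\|_{(k)}\le N\nu^2+o(1),\qquad k^{1-j}\|\nabla^j\tilde V\|_{L^\infty}\le N+o(1)
\end{equation}
for $1\le j\le l+1$.

\emph{Step 3: the energy estimate.} The error $\Psi=V^\sharp-\tilde V$ satisfies $\|\Psi(0)\|_{(k)}=o(1)$ and
\[
\Psi_t+\sum_j\mathbb A^j(V^\sharp)\partial_j\Psi=-\mathcal N(\tilde V)-\sum_j\big(\mathbb A^j(V^\sharp)-\mathbb A^j(\tilde V)\big)\partial_j\tilde V+\mathbb H(V^\sharp)-\mathbb H(\tilde V).
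\]
Suppose $\|\Psi\|_{(k)}\le1$. By (\ref{sob}), $V^\sharp-V=O(N/k)$ and $|\nabla V^\sharp|+|V^\sharp_t|\le N$. By (\ref{res}) and Moser's inequalities, applied in the variable $kx$, the right side is bounded in $\|\cdot\|_{(k)}$ by $N(\nu^2+\|\Psi\|_{(k)})+o(1)$.

Next write $\mathbb A^i(V^\sharp)=\mathbb A^i(\tilde V)+(\mathbb A^i(V^\sharp)-\mathbb A^i(\tilde V))$. Apply Leibniz's rule and (\ref{res}) to the first part, and Moser's commutator inequality to the second. This gives
\[
k^{\sigma-j}\big\|[\nabla^j,\mathbb A^i(V^\sharp)]\partial_i\Psi\big\|_{L^2}\le N\|\Psi\|_{(k)},\qquad j\le l .
\]
The energy estimate with symmetrizer $A^0(V^\sharp)$ and Gronwall's inequality yield
\[
\|\Psi(t)\|_{(k)}\le N\nu^2+o(1).
\]
If $N\nu^2\le1/2$ and $k$ is large, the assumption $\|\Psi\|_{(k)}\le1$ persists and $V^\sharp$ is smooth on $[0,T]$. By (\ref{sob}), for $k$ large,
\begin{equation}\label{close}
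|V^\sharp-V|\le N\nu/k,\qquad|\nabla(V^\sharp-V-\nu\Phi)|\le N\nu^2 .
\end{equation}

\emph{Step 4: the path.} Gronwall's inequality and (\ref{close}) give $|X^\sharp-X|\le N\nu/k$. Hence
\[
\nabla V(t,X^\sharp)=\nabla V(t,X)+o(1),\qquad|\nabla\Phi(t,X^\sharp)-\nabla\Phi(t,X)|\le N\nu .
\]
So $\nabla V^\sharp(t,X^\sharp)$ differs from $(\nabla V+\nu\nabla\Phi)(t,X)$ by at most $N\nu^2+o(1)$. Choosing $\nu_0$ with $2N\nu_0\le\min\{\delta_1,1\}$ proves (b)--(d).
\end{proof}

\section{Amplification and blow-up}\label{sec:4}
We fix the parameters in the following order. Let $\varepsilon>0$ be small. Put $\cG=C_*/\varepsilon$, where $C_*$ is the large constant of Lemma \ref{lem42}. Let $\delta\le\varepsilon^2$ be sufficiently small in terms of $\varepsilon$. Take $T$, $g$, $V^0$ and the starting point $X_0$ of the path from Lemma \ref{back}, and put
\[
\delta_1=\delta\min\{1,g,1/T\}.
\]
All particle paths below start at $X_0$.

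\begin{defn}
A triple $(V,\beta^+,\gamma)$ is admissible if $V$ is a smooth axisymmetric solution on $[0,T]$, $\beta^+\ge0$ is a continuous function on $[0,T]$, $0\le\gamma\le1$, and
\begin{itemize}
\item[(A1)] $|V-\bar V|\le2\delta$ and $\int_0^T|(p,s)(t,X(t))-(\bar p,\bar s)|\,dt\le2\delta$;
\item[(A2)] $g/2\le P\le3g$;
\item[(A3)] $\int_0^T|\beta-\beta^+|\,dt\le1$;
\item[(A4)] $|G(0)-\gamma s_*|\le\delta$.
\end{itemize}
For such a triple we put $\Lambda(t)=\exp\int_0^t\beta^+$. This function is nondecreasing and $\Lambda(0)=1$.
\end{defn}

\begin{lem}\label{lem41}
For every admissible triple and every $\theta\in(0,1]$ the following hold.
\begin{itemize}
\item[(i)] $\lambda\approx\Lambda$ and $\mu^{d-1}\approx\Lambda$.
\item[(ii)] $|\Gamma(t)|+\|\nabla\Phi(t)\|_{L^\infty}\le\cC(\Lambda(t))$. Here $\cC$ is a nondecreasing function that is independent of the triple, of $\theta$ and of $k$.
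\item[(iii)] If $\gamma<\sqrt\delta$ and $\beta^+=0$, then $\int_0^T|\Gamma|\,dt\le C\cG$.
\item[(iv)] If $\gamma\ge\sqrt\delta$, then $\cK(t,\tau)\ge c\gamma\Lambda(\tau)$, $Y\ge1/2$, and $\Omega,Z,\Gamma\ge0$ on $[0,T]$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from (A3), (A1) and (\ref{vol}).

By (A1), $\int_0^T|B-\bar B|\,dt\le C\delta$. Duhamel's formula and (\ref{Bbar}) give $M(t,\tau)=e^{(t-\tau)\bar B}+O(\delta)$ for $\tau\le t$. The integral in (\ref{G}) is $O(gT)=O(\delta)$. With (H2) and (A4) we obtain
\begin{equation}\label{ker}
Y_0=1+O(\delta),\qquad\cK(t,\tau)=\lambda(\tau)\big(\gamma Y_0(t)+O(\delta)\big),\qquad|G|\le C\lambda .
\end{equation}

On $\operatorname{supp}\varphi$ we have $1\le r\le2$ and $0<\zeta_d\le2$. Hence the coefficients of (\ref{volt}) on $[0,t]$ are bounded in terms of $\Lambda(t)$ and $g$. By Gronwall's inequality, $Y$, $Z$, $\hat w$ and $\hat\psi$ are bounded in terms of $\Lambda(t)$, $g$ and $T$. So is $\xi$. Since $\int\varphi\le C$, part (ii) follows.

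In case (iii) we have $\lambda\approx1$, $|\cK|\le C\sqrt\delta$ and $|Z|\le CgT\sup|Y|$. Hence
\[
\sup|Y|\le2+C\sqrt\delta\,\cG\sup|Y| ,
\]
and so $|Y|\le4$ for $\delta$ small. Then $|\Gamma|\le CgT$, which proves (iii).

In case (iv), the bound on $\cK$ follows from (\ref{ker}). All the kernels in (\ref{volt}) are then nonnegative, and $Y_0\ge1/2$. The remaining assertions follow from the Neumann series.
\end{proof}

For $n\ge0$ put
\[
t_n=T(1-2^{-n/4}),\qquad\theta_n=4^{-n}.
\]

\begin{lem}\label{lem42}
There is a constant $C_*$, depending only on $d$ and the gas, with the following property. Suppose that an admissible triple has $\gamma\ge\varepsilon$ and that, for some $n\ge1$,
\[
2^{n-1}\le\Lambda(t_{n-1}),\qquad\Lambda(t_n)<2^n .
\]
Then the packet with $\theta=\theta_n$ satisfies $\int_0^{t_n}\Gamma\,dt\ge2^n/\varepsilon$.
\end{lem}

\begin{proof}
Since $\varepsilon\ge\sqrt\delta$, Lemma \ref{lem41}(iv) applies. On $I=[t_{n-1},t_n]$ we have $\lambda\approx2^n$ and $\mu\lambda\le C4^n$. Thus $\mu\lambda\zeta_d\le C$ on $\operatorname{supp}\varphi$. By (\ref{volt}), for $t\in I$,
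\[
Z\ge c2^n\Omega,\qquad\Omega_t\ge cg2^{-n}Y,\qquad Y\ge\frac12+c\varepsilon2^n\int_{t_{n-1}}^tZ\,d\tau .
\]
Let $J(t)=\int_{t_{n-1}}^t\Omega\,d\tau$ and $f=1+\varepsilon4^nJ$. Then
\[
f''\ge c\,\varepsilon g2^nf,\qquad f(t_{n-1})=1,\qquad f'(t_{n-1})\ge0 .
\]
Since $|I|\ge cT2^{-n/4}$ and $\varepsilon gT^2=C_*$, comparison gives
\[
f(t_n)\ge\cosh\big(c\sqrt{C_*}\,2^{n/4}\big).
\]
Now use $\Gamma\ge0$, (\ref{Gam}), and $\int\zeta_d\varphi=c_08^{-n}$:
\[
\int_0^{t_n}\Gamma\,dt\ge c\int4^nJ(t_n,\zeta)\,\zeta_d\varphi\,d\zeta
\ge\frac{c\,8^{-n}}{\varepsilon}\Big(\cosh\big(c\sqrt{C_*}\,2^{n/4}\big)-1\Big).
\]
For $C_*$ large, the right side exceeds $2^n/\varepsilon$ for all $n\ge1$.
\end{proof}

\noindent\textbf{\textit{Proof of Theorem \ref{thm1} and Corollary \ref{cor1}.}}
It suffices to prove the statements with $C\varepsilon$ in place of $\varepsilon$.

\emph{Step 1: the iteration.} The triple $(V^0,0,0)$ is admissible. Suppose that $(V^i,\beta_i^+,\gamma_i)$ is admissible, and let $K_i$ be the supremum of $|\nabla V^i|$ on $[0,T]\times\R^d$. Define its \emph{level} by
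\[
n_i=0\ \text{ if }\gamma_i<\varepsilon,\qquad n_i=\min\{n\ge1:\Lambda_i(t_n)<2^n\}\ \text{ otherwise}.
\]
The minimum exists because $\Lambda_i$ is bounded. If $n_i\ge1$, the hypotheses of Lemma \ref{lem42} hold with $n=n_i$, by minimality and because $\Lambda_i(t_0)=1$.

Apply Proposition \ref{step} with $\theta=\theta_{n_i}$, $\varrho=2^{-i}$ and
\[
\nu_i=\min\big\{\nu_0(K_i,\theta_{n_i},T,\delta_1),\ \sqrt\delta\,2^{-n_i}\big\}.
\]
Call the resulting solution $V^{i+1}$, and write $\Phi_i$ and $\Gamma_i$ for the packet and its contribution. We take $k=k_i$ so large that, in addition,
\begin{gather}
|V^{i+1}-V^i|+|X^{i+1}-X^i|+|V^{i+1}(t,X^{i+1})-V^i(t,X^i)|\le\delta_1\nu_i2^{-i},\label{k1}\\
|\nabla\Phi_i(t,x)|\le1\quad\text{for }|x-X^i(t)|\ge2^{-i}.\label{k2}
\end{gather}
This is possible by (b) and because the profiles decay. Finally set
\[
\gamma_{i+1}=\gamma_i+c_0\theta_{n_i}^{3/2}\nu_i,\qquad
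\beta^+_{i+1}=\begin{cases}\beta_i^+&\text{if }\gamma_i<\sqrt\delta,\\ \beta_i^++\nu_i\Gamma_i&\text{if }\gamma_i\ge\sqrt\delta.\end{cases}
\]
By Lemma \ref{lem41}(iv), $\gamma_i$, $\beta_i^+$ and $\Lambda_i$ are nondecreasing in $i$. Hence so is $n_i$.

\emph{Step 2: the total cost, and admissibility.} Consider the steps performed so far.

Each step of level $0$ raises $\gamma$ by $c_0\nu_i$, and $\nu_i\le\sqrt\delta\le\varepsilon$. So these steps have $\sum\nu_i\le C\varepsilon$. For the same reason, the steps with $\gamma_i<\sqrt\delta$ have $\sum\nu_i\le C\sqrt\delta$.

By Lemma \ref{lem42}, each step of level $n\ge1$ raises $\log\Lambda(t_n)$ by at least $2^n\nu_i/\varepsilon$. Before each such step $2^{n-1}\le\Lambda_i(t_n)<2^n$. So the steps of level $n$ other than the latest have $\sum\nu_i\le\varepsilon2^{-n}\log2$, and the latest has $\nu_i\le\varepsilon2^{-n}$. Summing over $n$ gives
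\begin{equation}\label{cost}
\sum_i\nu_i\le C\varepsilon\le1 .
\end{equation}

We can now check that the new triple is admissible. First, $\gamma_{i+1}\le C\varepsilon\le1$. Condition (A1) follows from Lemma \ref{back}, (\ref{k1}) and (\ref{cost}). Conditions (A2) and (A4) follow from Lemma \ref{back} and from parts (d) and (a) of Proposition \ref{step}. For (A3), part (d) and Lemma \ref{lem41}(iii) give
\[
\int_0^T|\beta_{i+1}-\beta^+_{i+1}|\,dt\le\frac14+C\cG\sqrt\delta+T\delta_1\le1 .
\]
Hence the iteration continues indefinitely, and (\ref{cost}) holds for the whole sequence.

By (a) and (\ref{cost}), $V^i(0)-\bar V$ converges in $\Bs$ to some $V_0-\bar V$, and all these functions have norm at most $C\varepsilon$. The $i$-th increment is smooth and supported in $\{|x-X_0|\le2^{-i}\}$. So $V_0-\bar V$ is compactly supported and smooth outside $X_0$.

\emph{Step 3: the compression becomes infinite.} Let $\Lambda_\infty(t)=\lim_i\Lambda_i(t)\in[1,\infty]$. By (c) and Lemma \ref{lem41}(ii),
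\begin{equation}\label{incr}
\|\nabla(V^{i+1}-V^i)(t)\|_{L^\infty}\le\nu_i\big(\cC(\Lambda_i(t))+1\big).
\end{equation}
Suppose that $\Lambda_\infty(T)<\infty$. Then $K_i$ is bounded by (\ref{incr}) and (\ref{cost}). The level $n_i$ is bounded too, since $2^{n_i-1}\le\Lambda_i(T)$. By the choice of $\nu_i$ we get $\inf_i\nu_i>0$, which contradicts (\ref{cost}). Therefore
\[
\Lambda_\infty(T)=\infty .
\]
In view of (A3), this proves Corollary \ref{cor1}. It also shows that $\gamma_i\ge\sqrt\delta$ for large $i$, since otherwise $\Lambda_i\equiv1$ for all $i$.

By Lemma \ref{lem41}(ii) and (\ref{cost}), $\beta_i^+\le\cC(\Lambda_i)$. Thus $\Lambda_i'\le\Lambda_i\,\cC(\Lambda_i)$ for every $i$. So if $\Lambda_\infty(t)$ is finite, it stays finite slightly beyond $t$. It follows that
\[
\{t\in[0,T]:\Lambda_\infty(t)<\infty\}=[0,T^*)\qquad\text{for some }0<T^*\le T .
\]
If $\Lambda_\infty$ were bounded on $[0,T^*)$, the continuity of each $\Lambda_i$ would give $\Lambda_\infty(T^*)<\infty$. Hence
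\begin{equation}\label{Linf}
\Lambda_\infty(t)\to\infty\quad\text{as }t\uparrow T^* .
\end{equation}

\emph{Step 4: the limit.} By (\ref{k1}), $V^i$ and $X^i$ converge uniformly on $[0,T]$ to limits $V$ and $X$. By (\ref{incr}) and the equations, the first derivatives of $V^i$ converge uniformly on $[0,t]\times\R^d$ for each $t<T^*$. So $V$ is a $C^1$ solution on $[0,T^*)$ with data $V_0$, its gradient is bounded on each such strip, and $X$ is one of its particle paths. By uniqueness and the blow-up criterion of Proposition \ref{local}, $V$ is the solution given by that proposition on all of $[0,T^*)$.

The packets carry neither pressure nor divergence. Hence (c), (\ref{cost}) and Lemma \ref{back} give $|\nabla p|+|\dv u|\le C\delta$. Together with (A1), this proves (i).

Along the path, $\partial_dv=\cK(t,t)-\kappa P$. We pass to the limit in (A3) and in Lemma \ref{lem41}(iv), and obtain for $t<T^*$
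\[
\int_0^t\beta\,d\tau\ge\log\Lambda_\infty(t)-1,\qquad\partial_dv(t,X(t))\ge c\sqrt\delta\,\Lambda_\infty(t)-Cg .
\]
By (\ref{Linf}) this proves (ii). In particular $T^*$ is the maximal time of existence.

Finally, $|X-X^i|\le2^{1-i}$ by (\ref{k1}). If $|x-X(t)|\ge\varrho$, then (\ref{k2}) and (c) give $|\nabla(V^{i+1}-V^i)|\le2\nu_i$ for all $i$ with $3\cdot2^{-i}\le\varrho$. Only finitely many $i$ remain, and each $V^i$ is smooth on $[0,T]$. This proves (iii).\hfill$\square$

\section{Applications}\label{sec:5}
We check the hypotheses for the vibrationally relaxing gas of \cite{VK,Z1,Z2}. Let $q_i$ be the energy of the $i$-th internal mode and $S_i(q_i)$ its entropy, with $S_i'=1/\Theta_i>0$ and $S_i''<0$. For constants $c_p>R>0$,
\[
h=c_p\Theta+\sum_{i=1}^mq_i,\qquad\Theta=p^{R/c_p}\exp\Big(\frac{S-\sum_iS_i(q_i)}{c_p}\Big).
\]
Then $v=R\Theta/p$, $\kappa=(1-R/c_p)v/p>0$ and $h_{q_i}=1-\Theta/\Theta_i$. With $\mathbf n=(1,-S_1',\dots,-S_m')$,
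\[
h_{ss}=\Theta\big(c_p^{-1}\,\mathbf n\otimes\mathbf n+\operatorname{diag}(0,-S_1'',\dots,-S_m'')\big)>0 .
\]

Let $Q_i$ be the inverse of the increasing function $q_i\mapsto\Theta_i$. The Landau--Teller law is
\[
\mathcal R_i=\frac{Q_i(\Theta)-q_i}{\tau_i},
\]
with smooth relaxation times $\tau_i>0$. It has the form $\mathcal R=-\cL h_q$, where $\cL$ is diagonal with the smooth positive entries
\[
\cL_{ii}=\frac{\Theta_i}{\tau_i}\,\frac{Q_i(\Theta)-Q_i(\Theta_i)}{\Theta-\Theta_i}.
\]
So (H1) holds at every equilibrium. The curve $\{p=\bar p,\ q_i=Q_i(\Theta)\}$ is parametrized by $\Theta$, and $v=R\Theta/\bar p$ on it. This gives (H2). Finally $h_{pq_i}=-v/(c_p\Theta_i)\ne0$. Theorems \ref{thm1} and \ref{thm2} now give the following result.

\begin{thm}
Consider the vibrationally relaxing gas with $m\ge1$ modes and arbitrary relaxation times, near any constant equilibrium. All sufficiently small perturbations in $B^{1+d/2}_{2,1}(\R^d)$ give global classical solutions if and only if $d=1$.
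\end{thm}

For $m=0$ the same formulas describe a polytropic gas, and Theorem \ref{thm1} reads as follows.

\begin{thm}
Let $d\ge2$. The full compressible Euler equations for a polytropic gas have classical solutions, with data arbitrarily close in $B^{1+d/2}_{2,1}(\R^d)$ to a constant state, whose density gradient blows up in finite time at a single point. Up to that time the solution stays uniformly close to the constant state, and $\nabla p$ and $\dv u$ stay uniformly small.
\end{thm}

\section{Appendix}\label{sec:6}
Here we prove Theorem \ref{thm2}. We separate the entropy from the damped variables as in \cite{Z1}, and use frequency-localized energy estimates as in \cite{XK}.

Let $y$ be the Lagrangian mass coordinate. The map $y\mapsto x$ has derivative $v$, which is Lipschitz and close to $\bar v$. Composition with this map and multiplication by $v^{\pm1}$ are bounded on $L^2$ and $H^1$, and hence on $B^{1/2}_{2,1}$. So the $B^{3/2}_{2,1}$ norms in $x$ and in $y$ are uniformly equivalent for small solutions. With $z=h_q$ the equations are
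\[
v_t=u_y,\qquad u_t+p_y=0,\qquad q_t=-\cL z,\qquad S_t=z\cdot\cL z/\Theta .
\]

Use $(p,z,S)$ as thermodynamic variables and put $\hat h=h-z\cdot q$. Then $v=\hat h_p$ and $q=-\hat h_z$. The quadratic form of $-D^2_{(p,z)}\hat h$ is
\[
\kappa\dot p^2+(\dot z-h_{qp}\dot p)\cdot h_{qq}^{-1}(\dot z-h_{qp}\dot p),
\]
which is positive definite. Thus $W=(p-\bar p,z,u)$ solves the symmetric system
\begin{equation}\label{red}
\hat A^0(W,S)W_t+\hat A^1W_y+L(W,S)W=O(|z|^2),
\end{equation}
where $\hat A^0=\operatorname{diag}(-D^2_{(p,z)}\hat h,1)$, $\hat A^1(\dot p,\dot z,\dot u)=(\dot u,0,\dot p)$ and $L=\operatorname{diag}(0,\cL,0)$. Let $\hat A$ and $\bar L$ be the values of $\hat A^0$ and $L$ at equilibrium.

This reduced system satisfies [SK]. Indeed, suppose $\hat A^1f=\omega\hat Af$ with $f=(\dot p,0,\dot u)$ and $\omega\in\R$. If $\omega=0$, then $f=0$. Otherwise the second row gives $\bar h_{qq}^{-1}\bar h_{qp}\dot p=0$. So $\dot p=0$, and then $\dot u=0$.

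By \cite{SK} there is a matrix $\mathsf K$ such that $\mathsf K\hat A$ is skew-symmetric and the symmetric part of $\mathsf K\hat A^1+\bar L$ is positive definite. Consequently any solution of $\hat Af_t+\hat A^1f_y+\bar Lf=\mathsf R$ satisfies
\begin{equation}\label{comp}
\frac{d}{dt}\langle\mathsf K\hat Af,f_y\rangle_{L^2}+c\|f_y\|_{L^2}^2\le C\|\bar Lf\|_{H^1}^2+C\|\mathsf R\|_{L^2}\|f_y\|_{L^2}.
\end{equation}

Fix a time interval on which the solution exists. On it put
\begin{gather*}
\mathcal E=\sup_t\|(W,S-\bar S)\|_{B^{3/2}_{2,1}},\qquad\mathcal E_0=\|(W,S-\bar S)(0)\|_{B^{3/2}_{2,1}},\\
\mathcal D(t)=\|z\|_{L^2}+\|W_y\|_{B^{1/2}_{2,1}},
\end{gather*}
and assume that $\mathcal E$ is small. Note that $\|z\|_{B^{3/2}_{2,1}}\le C\mathcal D$.

\emph{Low frequencies.} The function $E+\bar pv-\bar\Theta S$ is strictly convex in $(v,u,S,q)$ and has its minimum at equilibrium. Integrating its balance law gives
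\[
\sup_t\|(W,S-\bar S)\|_{L^2}+\|z\|_{L^2_tL^2}\le C\mathcal E_0 .
\]
Apply (\ref{comp}) to $f=\Delta_{-1}W$, for which $\|\mathsf R\|_{L^2}\le C\mathcal E\mathcal D$. This gives
\[
\|\Delta_{-1}W_y\|_{L^2_tL^2}\le C\mathcal E_0+C\mathcal E\|\mathcal D\|_{L^2_t}.
\]

\emph{High frequencies.} For $j\ge0$ the block $W_j=\Delta_jW$ solves
\[
\partial_tW_j+(\hat A^0)^{-1}\hat A^1\partial_yW_j+\hat A^{-1}\bar LW_j=\mathsf R_j,\qquad\sum_{j\ge0}2^{3j/2}\|\mathsf R_j\|_{L^2}\le C\mathcal E\mathcal D .
\]
The bound on $\mathsf R_j$ follows from the algebra property of $B^{3/2}_{2,1}$ and from the commutator estimate
\[
\sum_{j\ge0}2^{3j/2}\|[f,\Delta_j]f_1\|_{L^2}\le C\|f\|_{B^{3/2}_{2,1}}\|f_1\|_{B^{1/2}_{2,1}}
\]
(see \cite[Proposition 2.4]{XK}). For a small constant $c_1>0$ put
\[
\mathcal H_j^2=\langle\hat A^0W_j,W_j\rangle_{L^2}+c_12^{-2j}\langle\mathsf K\hat AW_j,\partial_yW_j\rangle_{L^2}\approx\|W_j\|_{L^2}^2 .
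\]
Since $|\partial_t\hat A^0|+|\hat A^0-\hat A|\le C\mathcal E$, the energy identity and (\ref{comp}) give $\mathcal H_j'+c\mathcal H_j\le C\|\mathsf R_j\|_{L^2}$. Hence $\mathcal H=\sum_{j\ge0}2^{3j/2}\mathcal H_j$ satisfies
\[
\|\mathcal H\|_{L^\infty_t}+\|\mathcal H\|_{L^2_t}\le C\mathcal E_0+C\mathcal E\|\mathcal D\|_{L^2_t}.
\]

\emph{Conclusion.} We have $\mathcal D\le C(\|z\|_{L^2}+\|\Delta_{-1}W_y\|_{L^2}+\mathcal H)$. For small $\mathcal E$ the estimates above therefore yield
\[
\sup_t\|W\|_{B^{3/2}_{2,1}}+\|\mathcal D\|_{L^2_t}\le C\mathcal E_0 .
\]
The equation for $S$ is quadratic in $z$, so
\[
\|S-\bar S\|_{B^{3/2}_{2,1}}\le\mathcal E_0+C\|\mathcal D\|_{L^2_t}^2 .
\]
Thus $\mathcal E\le C\mathcal E_0$. A continuity argument and Proposition \ref{local} complete the proof.\hfill$\square$

\end{document}
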